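\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\U{\mathcal{U}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\inte}{int}

\title{On the number of points needed to hold a smooth convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study finite sets of points which prevent a convex body in $\R^n$ from getting loose. For $n\geq5$ we give an explicit body, with analytic boundary of positive curvature, which cannot be held or caged by fewer than $\lfloor(4n+1)/3\rfloor$ points. Hence the number $n+1$ of Kuperberg's conjecture is wrong already in the leading coefficient. The proof uses a contraction of the Euclidean group and a dimension count with Clifford matrices. In the opposite direction, a generic smooth convex body can be caged by $2n$ points.
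\end{abstract}
\maketitle

\section{Introduction}
Let $K\subset\R^n$ be a convex body and let $P$ be a finite set disjoint from its interior. We call a rigid motion $g$ \emph{admissible} if $gP\cap\inte K=\emptyset$. The set $P$ \emph{immobilizes} $K$ if the identity is isolated among the admissible motions. The problem of finding small immobilizing sets was posed by Kuperberg \cite{Ku}, and it is motivated by grasping in robotics (cf. \cite{MNP}). Czyzowicz, Stojmenovi\'c and Urrutia \cite{CSU} proved that $2n$ points are always sufficient, and sometimes necessary, to immobilize an $n$-dimensional polytope. For smooth bodies fewer points were expected to be enough. Bracho, Montejano and Urrutia \cite{BMU} confirmed Kuperberg's conjecture that three points immobilize every convex figure with $C^2$ boundary other than the disc. The corresponding statement with $n+1$ points in $\R^n$ also bears Kuperberg's name. The three-dimensional case was studied by Bracho, Fetter, Mayer and Montejano \cite{BFMM}, and Gilbert and Nsubuga \cite{GN} extended their criterion for tetrahedra to simplices of any dimension.

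No set of points can block a continuous symmetry of $K$, and in higher dimensions many bodies have one. We therefore use two weaker requirements which make sense for all bodies. A set $P\subset\partial K$ \emph{holds} $K$ if $gP\cap K\neq\emptyset$ for all motions $g$ close to the identity. A set $P$ \emph{cages} $K$ if the connected component of the identity in the set of admissible motions is bounded. If a set of boundary points immobilizes $K$, even only up to the symmetries of $K$, then it has both properties.

We show that for smooth bodies neither $n+1$ nor any bound of the form $n+o(n)$ is valid, even in these weak senses.

\begin{theorem}\label{main}
1) Let $n\geq5$, $j=\lfloor\frac{n-2}3\rfloor$ and $k=n-1-j$. If $\eps_1,\dots,\eps_j>0$ are sufficiently small, then the convex body
$$K_\eps=\Big\{(x,y,z)\in(-2,\infty)\times\R^k\times\R^j\;:\;x^2+|y|^2+|z|^2+\frac1{2+x}\sum_{l=1}^j\frac{z_l^2}{\eps_l^2}\leq1\Big\}$$
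can be neither held nor caged by fewer than $\lfloor\frac{4n+1}3\rfloor$ points. Its boundary is real analytic and has positive curvature.

2) Let $n\geq2$ and let $K\subset\R^n$ be a convex body with $C^2$ boundary of positive curvature. If the width of $K$, as a function of the direction, has a strict local minimum, then $K$ can be caged by $2n$ points and held by at most $2n$ points.
\end{theorem}

The assumption of the second part is satisfied by a generic smooth body, and also by $K_\eps$ for suitable $\eps$. Thus in this class of bodies the number of points required in the worst case lies between $\lfloor\frac{4n+1}3\rfloor$ and $2n$.

The admissible motions for $K_\eps$ form a semialgebraic set, whose components are therefore path connected. This gives

\begin{corollary}
Given fewer than $\lfloor\frac{4n+1}3\rfloor$ points outside the interior of $K_\eps$, the body can be carried arbitrarily far away by a continuous rigid motion during which none of the points enters its interior.
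\end{corollary}

The proof is a study of the linear span of the constraints which the points impose on infinitesimal motions. In Section \ref{holding} we recall the second order condition satisfied by a holding set and compare holding with caging. In Section \ref{thin} we let $\eps$ tend to zero and find a subspace which the limit of the spans has to contain. In Section \ref{clifford} we show that each dimension of this subspace costs two points, which proves the first part of Theorem \ref{main}. The second part is proved in Section \ref{generic}. It relies on a lemma about ellipsoids, whose proof is postponed to the Appendix.

\section{Holding sets}\label{holding}
We begin with the case in which $n+1$ points do suffice.

\begin{example}
Let $p_0,\dots,p_n$ be unit vectors whose convex hull contains the ball of radius $r>0$ about the origin. For $U\in SO(n)$ and $t\in\R^n$ we have
$$\min_i|Up_i+t|^2\leq1-2r|t|+|t|^2\,.$$
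Hence these points hold and cage the unit ball, although they do not immobilize it.
\end{example}

\begin{proposition}\label{cagehold}
If $K$ can be caged by $N$ points, then it can be held by at most $N$ points.
\end{proposition}
\begin{proof}
Let $P$ cage $K$. Assume $0\in\inte K$, let $\|\cdot\|_K$ be the gauge of $K$, and put $\sigma(g)=\min_{p\in P}\|gp\|_K$. The set $\A=\{\sigma\geq1\}$ of admissible motions is locally compact and has a compact component. Therefore it has a nonempty subset which is compact and open in $\A$. Let $g_0$ maximize $\sigma$ on this subset and let $r=\sigma(g_0)\geq1$. Since $\sigma<1$ outside $\A$, the motion $g_0$ is a local maximum of $\sigma$ on the whole group. The points of $g_0P$ lying outside $rK$ stay outside under small motions. So the remaining ones, which lie on $\partial(rK)$, hold $rK$. Now rescale by $1/r$.
\end{proof}

Suppose that $K=\{F\leq1\}$, where $F$ is a $C^2$ function defined in a neighbourhood of $K$. An \emph{infinitesimal motion} is an affine vector field $\xi(p)=A_\xi p+b_\xi$ such that $A_\xi$ is skew-symmetric with respect to the scalar product.

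\begin{definition}
For $p\in\partial K$ we define a linear form and a quadratic form on the space of affine vector fields by
\begin{align*}
\omega_p(\xi)&=dF_p(\xi(p))\,,\\
Q_p(\xi)&=d^2F_p(\xi(p),\xi(p))+dF_p(A_\xi\,\xi(p))\,.
\end{align*}
\end{definition}

These are the first two derivatives of $F$ along the flow of $\xi$. Curvature conditions for immobilization were introduced in \cite{BMU,BFMM,RB}. The version we need is a case of the second order multiplier rule in which the multipliers depend on the direction (cf. \cite{BT}).

\begin{proposition}\label{second}
Suppose that $p_1,\dots,p_N$ hold $K$, and let $\xi$ be an infinitesimal motion with $\omega_{p_i}(\xi)=0$ for all $i$. Then there are $\lambda_i\geq0$ with $\sum\lambda_i=1$ such that $\sum\lambda_i\omega_{p_i}$ vanishes on all infinitesimal motions and
$$\sum\lambda_iQ_{p_i}(\xi)\leq0\,.$$
\end{proposition}
\begin{proof}
For an infinitesimal motion $\eta$ let $g_t=\exp(t\xi+\frac{t^2}2\eta)$. Then
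$$F(g_tp_i)=1+\tfrac{t^2}2\big(Q_{p_i}(\xi)+\omega_{p_i}(\eta)\big)+o(t^2)\,.$$
Since the points hold $K$, the $N$ numbers $Q_{p_i}(\xi)+\omega_{p_i}(\eta)$ are not all positive. As $\eta$ varies they fill an affine subspace of $\R^N$ which is disjoint from the open positive orthant. Separating these two convex sets we find a nonzero $\lambda\in\R^N_{\geq0}$ with $\sum\lambda_i(Q_{p_i}(\xi)+\omega_{p_i}(\eta))\leq0$ for every $\eta$. Both assertions follow after normalizing $\lambda$.
\end{proof}

Taking $\xi=0$ we see that the forms $\omega_{p_i}$, restricted to infinitesimal motions, are linearly dependent.

\section{Thin bodies}\label{thin}
In this section and the next one $j,k\geq1$ are arbitrary and $n=1+k+j$. We write $X=(x,y)\in\R^{k+1}$ and $E=\diag(\eps_1,\dots,\eps_j)$. The body $K_\eps$ is the image under $(X,z)\mapsto(X,Ez)$ of the body $L_\eps=\{F_\eps\leq1\}$, where
$$F_\eps(X,z)=|X|^2+|Ez|^2+\frac{|z|^2}{2+x}\,,\qquad x>-2\,.$$
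From now on we work with $L_\eps$, and motions are the isometries of the Euclidean structure $|X|^2+|Ez|^2$. The advantage is that $F_\eps$ makes sense also for $\eps=0$. Put
$$q=\frac z{2+x}\in\R^j\,.$$
The partial derivatives of $F_\eps$ are
\begin{equation}\label{gradient}
\partial_xF_\eps=2x-|q|^2,\qquad\partial_yF_\eps=2y,\qquad\partial_zF_\eps=2E^2z+2q\,,
\end{equation}
and for $v=(v_X,v_z)$, $v_X=(v_x,v_y)$, we have
\begin{equation}\label{hessian}
d^2F_\eps(v,v)=2|v_X|^2+2|Ev_z|^2+\frac2{2+x}\,|v_z-v_xq|^2\,.
\end{equation}
This form is positive definite, also for $\eps=0$. All $L_\eps$ lie in the compact set $|X|\leq1$, $|z|^2\leq3$. So they are convex bodies with analytic boundary of positive curvature, and the same is true of $K_\eps$.

Let
$$c=\frac{\sqrt7-2}3>0\,,\qquad X_c=(c,0)\in\R^{k+1}\,.$$
The number $c$ is the only root of $3x^2+4x-1$ in $[-1,1]$, and $X_c$ is the point over which $L_0$ is thickest.

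Let $\M$ be the vector space of quadruples $\xi=(\delta,\Omega,\zeta,T)$, where $\delta\in\R^{k+1}$, $\zeta\in\R^j$, $\Omega$ is a skew-symmetric matrix of size $k+1$ and $T:\R^{k+1}\to\R^j$ is linear. For a given $\eps$ we identify $\xi$ with the vector field
\begin{equation}\label{field}
\xi(X,z)=\big(\delta+\Omega(X-X_c)-T^{\top}E^2z\,,\;\zeta+TX\big)\,.
\end{equation}
It is an infinitesimal motion, because $\langle X,\Omega X-T^\top E^2z\rangle+\langle E^2z,TX\rangle=0$. For $\eps=0$ the rotations described by $T$ degenerate to shears. This is a contraction in the sense of In\"on\"u and Wigner \cite{IW}. The function $F_\eps$ and the formula (\ref{field}) define forms $\omega^\eps_p$ and $Q^\eps_p$ on the fixed space $\M$. They depend continuously on $(p,\eps)$, including $\eps=0$.

Suppose now that $\eps$ runs through a sequence tending to zero and that $L_\eps$ is held by $N$ points $p^\eps_1,\dots,p^\eps_N$. Let $W_\eps\subset\M^*$ be the span of the forms $\omega^\eps_{p^\eps_i}$. After passing to a subsequence we may assume that
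\begin{itemize}
\item $p_i^\eps$ converges to a point $p_i=(X_i,z_i)\in\partial L_0$ for each $i$,
\item the dimension $d$ of $W_\eps$ is constant,
\item $W_\eps$ converges in the Grassmannian to a subspace $W$.
\end{itemize}
By the observation following Proposition \ref{second},
\begin{equation}\label{dN}
d\leq N-1\,.
\end{equation}
Note that $W$ may be much bigger than the span of the limit forms $\omega^0_{p_i}$, for example when some of the points collide.

\begin{proposition}\label{limit}
If $d<n+j$, then $W$ contains the form $\xi\mapsto\langle e,\delta\rangle$ for every $e\in\R^{k+1}$.
\end{proposition}
\begin{proof}
Let $V\subset\M$ be the annihilator of $W$. We have to show that $\delta=0$ on $V$. Consider the polytope
$$\Lambda=\Big\{\lambda\in\R^N_{\geq0}\;:\;\sum\lambda_i=1,\quad\sum\lambda_i\omega^0_{p_i}=0\Big\}$$
and put $Q_\lambda=\sum\lambda_iQ^0_{p_i}$. Since $\M$ contains all translations,
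\begin{equation}\label{balance}
\sum\lambda_i\,(dF_0)_{p_i}=0\quad\text{for }\lambda\in\Lambda\,.
\end{equation}
Every $\xi\in V$ is a limit of vectors $\xi_\eps$ annihilated by $W_\eps$. Apply Proposition \ref{second} to $\xi_\eps$ and take a limit point of the multipliers. We obtain $\lambda\in\Lambda$ with $Q_\lambda(\xi)\leq0$. As $Q_\lambda$ is linear in $\lambda$,
\begin{equation}\label{vertex}
\text{for every $\xi\in V$ there is a vertex $\lambda$ of $\Lambda$ with }Q_\lambda(\xi)\leq0\,.
\end{equation}
Call a vertex \emph{vertical} if all the points $p_i$ with $\lambda_i>0$ have the same coordinate $X_i$, and \emph{spread} otherwise.

Let $\lambda$ be vertical, with the common coordinate $X=(x,y)$. On $\partial L_0$ we have $|q|^2=(1-|X|^2)/(2+x)$. Hence $\partial_XF_0$ is the same at all $p_i$ with $\lambda_i>0$, and by (\ref{balance}) it is zero there. By (\ref{gradient}) this means that $y=0$ and $2x(2+x)=1-x^2$, that is $X=X_c$. At these points the first component of $\xi(p_i)$ is $\delta$, so $A_\xi\,\xi(p_i)=(\Omega\delta,T\delta)$ does not depend on $i$. By (\ref{balance}) the second summands in the definition of $Q^0_{p_i}$ cancel in $Q_\lambda$, and (\ref{hessian}) gives
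\begin{equation}\label{vertical}
Q_\lambda(\xi)\geq2|\delta|^2\quad\text{for all }\xi\in\M\,.
\end{equation}

Let $\lambda$ be spread, say $\lambda_1,\lambda_2>0$ and $X_1\neq X_2$. Let $\M_0\subset\M$ be the subspace $\Omega=0$. For $\xi\in\M_0$ the vector $A_\xi\,\xi(p_i)=(0,T\delta)$ is again independent of $i$, so
$$Q_\lambda(\xi)=\sum\lambda_i\,(d^2F_0)_{p_i}(\xi(p_i),\xi(p_i))\,.$$
This is positive unless $\xi$ lies in the kernel of the surjection
$$\M_0\to\R^{k+1}\times\R^j\times\R^j,\qquad\xi\mapsto(\delta,\;\zeta+TX_1,\;\zeta+TX_2)\,.$$
The kernel has codimension $k+1+2j=n+j$ in $\M_0$, whereas $V\cap\M_0$ has codimension at most $d<n+j$. Thus the kernel meets $V\cap\M_0$ in a proper subspace. There are finitely many vertices, so we can choose $\xi_0\in V\cap\M_0$ such that $Q_\lambda(\xi_0)>0$ for all spread vertices at once.

Take any $\xi\in V$. For all large $t$ we have $Q_\lambda(\xi+t\xi_0)>0$ at every spread vertex. By (\ref{vertex}) and (\ref{vertical}) the $\delta$-component of $\xi+t\xi_0$ vanishes for all large $t$. It is an affine function of $t$, so it vanishes for $t=0$ as well.
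\end{proof}

\section{Estimate based on Clifford matrices}\label{clifford}
For $b\in\R^k$ consider the following elements of $\M$, in which the components not mentioned are zero:
\begin{itemize}
\item the translation $\alpha_b$, given by $\delta=(0,b)$,
\item the rotations $\beta_{l,b}$ for $l=1,\dots,j$, given by $T(x,y)=\langle y,b\rangle e_l$,
\item the rotation $\rho_b$, given by $\Omega(x,y)=(-\langle y,b\rangle,\,xb)$.
\end{itemize}
From (\ref{gradient}) and (\ref{field}) we obtain, for $p=(x,y,z)$ and every $\eps$,
\begin{equation}\label{three}
\begin{aligned}
\omega^\eps_p(\alpha_b)&=2\langle y,b\rangle\,,\\
\omega^\eps_p(\beta_{l,b})&=\big(-2\eps_l^2z_l+2\eps_l^2z_l+2q_l\big)\langle y,b\rangle=2q_l\,\langle y,b\rangle\,,\\
\omega^\eps_p(\rho_b)&=\big(-2x+|q|^2+2(x-c)\big)\langle y,b\rangle=(|q|^2-2c)\,\langle y,b\rangle\,.
\end{aligned}
\end{equation}
Proposition \ref{limit} provides many combinations of the forms $\omega^\eps_p$ for which the second and the third line are negligible in comparison with the first one. The quadratic relation between the three lines makes such combinations expensive. To exploit it we write a sum of squares as a single square, following Dirac \cite{Di}.

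\begin{lemma}\label{dirac}
Let $D_1,\dots,D_j$ be commuting operators on $\R^N$, let $Y:\R^N\to\R^k$ be linear, and let $R\subset\R^N$ be a subspace with $Y(R)=\R^k$. Suppose that for all $a\in R$ and $l=1,\dots,j$
\begin{equation}\label{small}
|YD_la|\leq\gamma|Ya|\,,\qquad\big|Y(D_1^2+\dots+D_j^2-2c)a\big|\leq\gamma|Ya|\,,
\end{equation}
where $\gamma+j^2\gamma^2<2c$. Then $\codim R\geq k$.
\end{lemma}
\begin{proof}
On $S=(\R^2)^{\otimes j}$ consider the operators
$$\Gamma_l=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(l-1)}\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes I^{\otimes(j-l)}\,.$$
They are orthogonal, they anticommute, and $\Gamma_l^2=I$. Hence the operator $\D=\sum D_l\otimes\Gamma_l$ on $\R^N\otimes S$ satisfies
$$\D^2=(D_1^2+\dots+D_j^2)\otimes I\,.$$
Put $\tilde Y=Y\otimes I$ and give $\R^k\otimes S$ the standard Euclidean norm. Applying (\ref{small}) to the coordinates of $a$ in an orthonormal basis of $S$, we get
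\begin{equation}\label{small2}
|\tilde Y\D a|\leq j\gamma|\tilde Ya|\,,\qquad|\tilde Y(\D^2-2c)a|\leq\gamma|\tilde Ya|\qquad\text{for }a\in R\otimes S\,.
\end{equation}

Suppose that $\codim R<k$. The subspace $\{a\in R\otimes S:\D a\in R\otimes S\}$ has codimension at most $\codim R\cdot\dim S$ in $R\otimes S$, while the kernel of $\tilde Y$ has codimension $k\dim S$ there. So there exists $a\in R\otimes S$ with $\D a\in R\otimes S$ and $\tilde Ya\neq0$. We may use (\ref{small2}) both for $a$ and for $\D a$, and we find
$$2c\,|\tilde Ya|\leq|\tilde Y\D^2a|+\gamma|\tilde Ya|\leq(j^2\gamma^2+\gamma)\,|\tilde Ya|\,.$$
This contradicts the assumption on $\gamma$.
\end{proof}

\begin{theorem}\label{general}
Let $j,k\geq1$ and $n=1+k+j$. If $\eps_1,\dots,\eps_j$ are sufficiently small, then every set which holds $K_\eps$ has more than $\min(n+j,2k)$ points.
\end{theorem}
\begin{proof}
Otherwise we are in the situation of Section \ref{thin} with $N\leq\min(n+j,2k)$. By (\ref{dN}) we have $d<n+j$ and $d<2k$. By Proposition \ref{limit} the space $W$ contains the $k$-dimensional space
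$$W'=\big\{\xi\mapsto\langle(0,e),\delta\rangle\;:\;e\in\R^k\big\}\,.$$
Since $W_\eps\to W$, we can choose $k$-dimensional subspaces $W'_\eps\subset W_\eps$ converging to $W'$.

For $\phi\in\M^*$ let $\phi(\alpha)$, $\phi(\beta_l)$, $\phi(\rho)\in\R^k$ be the vectors representing the linear functions $b\mapsto\phi(\alpha_b)$, $\phi(\beta_{l,b})$, $\phi(\rho_b)$. On $W'$ the map $\phi\mapsto\phi(\alpha)$ is an isomorphism onto $\R^k$, and $\phi(\beta_l)=\phi(\rho)=0$. Fix $\gamma>0$ with $\gamma+j^2\gamma^2<2c$. For $\eps$ far enough in the sequence, $\phi\mapsto\phi(\alpha)$ is an isomorphism $W'_\eps\to\R^k$ and
\begin{equation}\label{close}
|\phi(\beta_l)|\leq\gamma|\phi(\alpha)|\,,\qquad|\phi(\rho)|\leq\tfrac\gamma2|\phi(\alpha)|\qquad\text{for }\phi\in W'_\eps\,.
\end{equation}

Fix such an $\eps$. Let $Y:\R^N\to\R^k$ be the matrix whose $i$-th column is the $y$-coordinate of $p^\eps_i$, and let $D_l$ be the diagonal matrix whose $i$-th entry is the value of $q_l$ at $p_i^\eps$. For $a\in\R^N$ put $\phi_a=\sum a_i\omega^\eps_{p_i^\eps}$. The formulas (\ref{three}) say that
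$$\phi_a(\alpha)=2Ya\,,\qquad\phi_a(\beta_l)=2YD_la\,,\qquad\phi_a(\rho)=Y(D_1^2+\dots+D_j^2-2c)a\,.$$
The map $a\mapsto\phi_a$ is onto $W_\eps$, so the subspace $R=\{a:\phi_a\in W'_\eps\}$ has codimension $d-k<k$. Moreover $Y(R)=\R^k$, and (\ref{close}) gives (\ref{small}). This is impossible by Lemma \ref{dirac}.
\end{proof}

For $j=\lfloor\frac{n-2}3\rfloor$ and $k=n-1-j$ we have $2k\geq n+j$. So a set holding $K_\eps$ has at least
$$n+j+1=\Big\lfloor\frac{4n+1}3\Big\rfloor$$
points. By Proposition \ref{cagehold} the same is true for caging sets. This proves the first part of Theorem \ref{main}.

\begin{remark}
The role of the denominator $2+x$ is to move the thickest place of the body away from the centre of its projection $|X|\leq1$. With a constant denominator we would get an ellipsoid with $c=0$, and Lemma \ref{dirac} would not apply. In fact every ellipsoid is held by $n+1$ points, by Lemma \ref{ellipsoid} below.
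\end{remark}

\section{Generic convex bodies}\label{generic}
We place a small simplex around each end of a chord which realizes a local minimum of the width. For planar figures, pairs of points close to two opposite boundary points were used in \cite{CSU}. In higher dimensions the shape of the simplices matters, since they could be turned about the chord and slip off. The right shape is given by the next lemma, proved in the Appendix.

\begin{lemma}\label{ellipsoid}
Let $H$ be a positive definite quadratic form on $\R^m$ and let $G_H\subset SO(m)$ be its stabilizer. There are points $v_0,\dots,v_m$ with $H(v_i)=1$, and a neighbourhood of $G_H\times\{0\}$ in $SO(m)\times\R^m$, on which
$$\min_iH(U(v_i+t))\leq1\,,$$
with equality only for $U\in G_H$ and $t=0$.
\end{lemma}

\begin{proof}[Proof of the second part of Theorem \ref{main}]
Put $m=n-1$. For a unit vector $u$ let $w(u)$ be the width of $K$ in the direction $u$, and let $p_\pm(u)\in\partial K$ be the points with outer normals $\pm u$. We may assume that $w$ has a strict local minimum $w_0$ at $e_n$. The gradient of $w$ on the sphere is the component of $p_+(u)-p_-(u)$ orthogonal to $u$. So we may also assume that $p_-(e_n)=0$ and $p_+(e_n)=w_0e_n$.

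For $U\in SO(n)$ and $u=Ue_n$, the boundary of $K$ near $p_\pm(u)$ consists of the points
$$p_\pm(u)+U\big(v,\mp f^U_\pm(v)\big)\,,\qquad v\in\R^m\text{ small}\,.$$
Here $f_\pm^U(v)=H^U_\pm(v)+o(|v|^2)$ uniformly in $U$, and the positive definite quadratic forms $H^U_\pm$ depend continuously on $U$. Put $H_\pm=H^I_\pm$. For $U\in SO(m)\subset SO(n)$ we have $H^U_\pm(v)=H_\pm(Uv)$. Let $v_0^\pm,\dots,v_m^\pm$ be the points given by Lemma \ref{ellipsoid} for $H_\pm$, and let
$$\psi_\pm(U,t)=\min_iH^U_\pm(v_i^\pm+t)\,,\qquad G=G_{H_+}\cap G_{H_-}\,.$$
Choose a compact neighbourhood $\U$ of $G$ in $SO(n)$ and $0<r<w_0/2$ so small that
\begin{itemize}
\item[(a)] $w(Ue_n)\geq w_0$ for $U\in\U$, with equality only for $U\in SO(m)$,
\item[(b)] $\psi_+(U,t_+)+\psi_-(U,t_-)\leq2$ for $U\in\U\cap SO(m)$ and $|t_\pm|\leq r$, with equality only for $U\in G$ and $t_+=t_-=0$.
\end{itemize}

For small $s>0$ let $P_s$ consist of the $2n$ boundary points
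$$\big(sv_i^+,\,w_0-f^I_+(sv_i^+)\big)\,,\qquad\big(sv_i^-,\,f^I_-(sv_i^-)\big)\,,\qquad i=0,\dots,m\,.$$
Their last coordinates are $w_0-s^2+o(s^2)$ and $s^2+o(s^2)$ respectively. For a motion $g$ with linear part $U$ define $t_\pm\in\R^m$ and $h_\pm\in\R$ by
$$g^{-1}p_\pm(Ue_n)=(-st_\pm,h_\pm)\,.$$
Then $h_+-h_-=w(Ue_n)$. The conditions $U\in\U$, $|t_\pm|\leq r$, $|h_-|\leq r$ define a compact set $\N_s$ of motions, which contains the identity.

Let $g\in\N_s$ be admissible for $P_s$. The line through a point of $P_s$ parallel to $e_n$ meets $g^{-1}K$ in a chord whose ends are at the heights $h_\pm+O(s^2)$. Since $r<w_0/2$, for small $s$ an upper point of $P_s$ is higher than the lower end of its chord. It is not in the interior of $g^{-1}K$, so it is at least as high as the upper end. Similarly a lower point of $P_s$ is at most as high as the lower end of its chord. This gives, uniformly in $g$,
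\begin{equation}\label{heights}
\begin{aligned}
h_+&\leq w_0+s^2\big(\psi_+(U,t_+)-1+o(1)\big)\,,\\
-h_-&\leq s^2\big(\psi_-(U,t_-)-1+o(1)\big)\,.
\end{aligned}
\end{equation}
Adding these inequalities and using (a) we get
\begin{equation}\label{sum}
0\leq w(Ue_n)-w_0\leq s^2\big(\psi_+(U,t_+)+\psi_-(U,t_-)-2+o(1)\big)\,.
\end{equation}

Consider a sequence of such motions with $s\to0$ along which $(U,t_+,t_-,h_-)$ converges. By (\ref{sum}) and (a) the limit of $U$ lies in $SO(m)$, and in the limit $\psi_++\psi_-\geq2$. By (b) the limit of $U$ lies in $G$ and $t_\pm\to0$. By (\ref{heights}) and $h_+-h_-\geq w_0$ also $h_-\to0$. It follows that for small $s$ all the admissible motions in $\N_s$ lie in the interior of $\N_s$. They form a compact and relatively open subset of the set of all admissible motions, so $P_s$ cages $K$. The assertion on holding follows from Proposition \ref{cagehold}.
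\end{proof}

\begin{remark}
Among the bodies with $C^2$ boundary of positive curvature, those whose width has a nondegenerate local minimum form an open set in the $C^2$ topology of support functions. This set is dense: if the width is minimal at $u_0$, add to the support function a small positive multiple of $1-\langle u,u_0\rangle^2$.

It also contains $K_\eps$ whenever $\eps_1$ is much smaller than $\mu=\min(1,\eps_2,\dots,\eps_j)$. Indeed, by symmetry the direction of the $z_1$-axis is critical for the width, and the width in this direction is $O(\eps_1)$. The curvatures of $L_\eps$ are uniformly bounded, so the radii of curvature of $K_\eps$ at the two support points are at least a constant times $\mu^2/\eps_1$. They exceed the width, which makes the Hessian of $w$ positive definite.
\end{remark}

\section{Summary}
The table gives the number of points required in the worst case.
\medskip

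\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|}
\hline
 & lower bound & upper bound\\
\hline
immobilizing polytopes \cite{CSU} & $2n$ & $2n$\\
\hline
immobilizing smooth figures other than discs \cite{BMU} & $3$ & $3$\\
\hline
holding or caging bodies as in Theorem \ref{main}(2), $n\geq5$ & $\lfloor\frac{4n+1}3\rfloor$ & $2n$\\
\hline
\end{tabular}
\end{center}
\medskip

We do not know the exact leading coefficient in the last row. For $n=3,4$ Theorem \ref{general} gives nothing beyond $n+1$. The bodies $K_\eps$ are invariant under rotations of the variable $y$, and our proof uses the exact identities (\ref{three}). It does not show that the same lower bound is valid for their small perturbations.

\section{Appendix}
\begin{proof}[Proof of Lemma \ref{ellipsoid}]
We identify $H$ with its matrix and assume that $H=\diag(h_1,\dots,h_m)$ with $h_1\geq\dots\geq h_m>0$. Let $\tau>0$ be a small parameter. All constants below depend only on $H$.

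Define weights $\lambda_i$ and unit vectors $u_i$ by
$$\lambda_a=\frac{\tau h_a}a\,,\qquad u_a=e_a\qquad(a=2,\dots,m)\,,$$
$$\lambda_0=\lambda_1=\frac12\Big(1-\sum_{a\geq2}\lambda_a\Big)\,,\qquad u_0,u_1=\mp\theta e_1-\frac1{2\lambda_0}\sum_{a\geq2}\lambda_ae_a\,,$$
where $\theta=1-O(\tau^2)$ is fixed by $|u_0|=1$. Then $\sum\lambda_i=1$ and $\sum\lambda_iu_i=0$. The matrix $\sum\lambda_iu_iu_i^\top$ is block diagonal, with the blocks
$$1+O(\tau)\qquad\text{and}\qquad\tau\big(\diag(h_2/2,\dots,h_m/m)+O(\tau)\big)\,.$$
The numbers $h_a/a$ are distinct. Hence there is a rotation $B=I+O(\tau)$ for which $\sum\lambda_i(Bu_i)(Bu_i)^\top$ is diagonal. Put $v_i=H^{-1/2}Bu_i$. Then
$$H(v_i)=1\,,\qquad\sum\lambda_iv_i=0\,,\qquad C:=\sum\lambda_iv_iv_i^\top=\diag(c_1,\dots,c_m)\,,$$
where $c_1=1/h_1+O(\tau)$ and $c_a=\tau/a+O(\tau^2)$ for $a\geq2$. In particular, for some $\kappa>0$ and all small $\tau$,
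\begin{equation}\label{gaps}
c_a-c_b\geq\kappa\tau\qquad\text{for }a<b\,.
\end{equation}
Moreover $v_a=h_a^{-1/2}e_a+O(\tau)$ for $a=1,\dots,m$.

Let $\mathfrak m$ be the space of skew-symmetric matrices $\Omega$ such that $\Omega_{ab}=0$ whenever $h_a=h_b$. It is a complement of the Lie algebra of $G_H$. So every motion close to $G_H$ is a map $v\mapsto e^\Omega v+t$, with small $\Omega\in\mathfrak m$ and $t\in\R^m$, followed by an element of $G_H$. It is therefore enough to show that $(0,0)$ is an isolated solution of the system
\begin{equation}\label{system}
H(e^\Omega v_i+t)\geq1\,,\qquad i=0,\dots,m\,,
\end{equation}
in $\mathfrak m\times\R^m$.

Suppose that nonzero solutions $(\Omega_\nu,t_\nu)$ tend to zero. We may assume that after normalization they converge to a unit vector $(\Omega,t)$. The first order terms of (\ref{system}) give $\langle Hv_i,\Omega v_i+t\rangle\geq0$. The sum of these numbers with the positive weights $\lambda_i$ is $\tr(H\Omega C)=0$, so they all vanish. Since $v_a=h_a^{-1/2}e_a+O(\tau)$, we have $\langle Hv_a,\Omega v_a\rangle=O(\tau)|\Omega|$, and consequently
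\begin{equation}\label{tsmall}
|t|=O(\tau)\,|\Omega|\,.
\end{equation}
In particular $\Omega\neq0$. On the other hand, the weighted sum of the inequalities (\ref{system}) reads
\begin{align*}
1&\leq\tr\big(He^{\Omega_\nu}Ce^{-\Omega_\nu}\big)+H(t_\nu)\\
&=1-\sum_{a<b}(h_a-h_b)(c_a-c_b)(\Omega_\nu)_{ab}^2+H(t_\nu)+O(|\Omega_\nu|^3)\,.
\end{align*}
Passing to the normalized limit and using (\ref{gaps}) and $\Omega\in\mathfrak m$, we obtain $H(t)\geq\kappa'\tau|\Omega|^2$ with $\kappa'>0$. For small $\tau$ this contradicts (\ref{tsmall}).
\end{proof}

\end{document}
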